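# Robust Submodular Maximization without Smoothing: Short Offline and Online Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust submodular maximization asks for a set that is good for $k$ monotone submodular functions at once. Torrico, Singh, Pokutta, Haghtalab, Naor and Anari gave offline and online bi-criteria algorithms for this problem under a matroid constraint. We reprove both guarantees. The main simplification is in the online theorem, whose original proof combines a soft-min function, Hessian estimates, a discretized continuous greedy algorithm and many parallel learners. Here one gradient step per round, taken for the currently worst function, suffices. The regret also improves from $O(n^{5/4}\sqrt T)$ to $O(\sqrt{rnT})$, where $r$ is the rank.

## 1 Introduction

A set of sensors often has to monitor several quantities, each with its own submodular objective. Maximizing the least of these objectives admits no approximation unless P = NP, even under a cardinality constraint (Krause et al., 2008). Torrico et al. (2017) showed that, under a matroid constraint, a nearly optimal value can be reached by a union of a few independent sets. They proved this both for known objectives and for objectives that arrive over time.

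Most of their technical work concerns the online problem, and comes from the non-smoothness of a minimum. We avoid that work through two observations.

1. *Only the worst function matters.* In each round, our reward is set by the function on which we do worst. The benchmark's reward is at most its value on that same function.
2. *Gradient ascent allows this choice.* The worst function depends on our current point. This is harmless, because the regret bound of gradient ascent holds for every realized sequence of reward vectors.

### 1.1 Problem Formulation

Let $\mathcal M=(V,\mathcal I)$ be a matroid of rank $r$ on $n\ge2$ elements, with loops deleted. Its polytope is $\mathcal P=\operatorname{conv}\{\mathbf 1_S:S\in\mathcal I\}$. All objectives are non-negative, monotone and submodular, and we write $f_R(v)=f(R+v)-f(R)$. We have value and independence oracles. Operations on real numbers and uniform random draws have unit cost.

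In the **offline problem** we are given $f_1,\dots,f_k$. We put
$$\operatorname{val}(S)=\min_{i\in[k]}f_i(S),\qquad \mathrm{OPT}=\max_{S\in\mathcal I}\operatorname{val}(S).$$

In the **online problem** an adversary fixes functions $f_i^t:2^V\to[0,1]$ in advance, for $i\in[k]$ and $t\in[T]$. In round $t$ we play a random set $S^t$, earn $\min_i\mathbb E f_i^t(S^t)$, and then gain access to $f_1^t,\dots,f_k^t$. The benchmark is
$$B=\max_{S\in\mathcal I}\sum_{t\in[T]}\min_{i\in[k]}f_i^t(S).$$

### 1.2 Our Results and Contributions

The theorems are numbered as in Torrico et al. (2017). As there, offline running time is measured by calls to a single-function algorithm $\mathcal A$.

Their time bound contains the term $\log_{1+\epsilon}\max_{i,v}f_i(\{v\})$, which can be zero or negative and so needs a convention on scale. We take non-zero singleton values to be at least $1$, and read that maximum as $M=\max\{n,\max_{i,v}f_i(\{v\})\}$. No other part of the statement depends on this convention.

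**Theorem 1.** *Let $0<\beta,\epsilon<1$. Let $\mathcal A$ be a polynomial-time algorithm that achieves a factor $1-\beta$, possibly in expectation, for one monotone submodular function over a matroid. Put $\ell=\lceil\log_{1/\beta}(k/\epsilon)\rceil$. In time*
$$O\Big(\operatorname{time}(\mathcal A)\cdot\ell\cdot\log n\cdot\min\{nk/\epsilon,\ \log_{1+\epsilon}M\}\Big)$$
*one can find a union $S$ of $\ell$ independent sets with $\mathbb E\operatorname{val}(S)\ge(1-\epsilon)\mathrm{OPT}$.*

The simplification here is modest, since we keep the original subroutine and only shorten its analysis. The original proof establishes the theorem with $2k/\epsilon$ in place of $k/\epsilon$. Section 2 proves that version and saves a factor $\log n$ in the stated time. Appendix A supplies the additional argument for the stated $\ell$.

**Theorem 2.** *Let $0<\epsilon<1$ and $\ell=\lceil\ln(1/\epsilon)\rceil$. There is a randomized polynomial-time online algorithm that plays a union $S^t$ of $\ell$ independent sets in each round and satisfies*
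$$\sum_{t\in[T]}\min_{i\in[k]}\mathbb E f_i^t(S^t)\ \ge\ (1-\epsilon)B-3(1-\epsilon)\sqrt{rnT}.$$

Since $r\le n$, this implies the original regret bound $O((1-\epsilon)n^{5/4}\sqrt T)$. The two proofs compare as follows.

| Task | Original proof | This proof |
|---|---|---|
| Handle the minimum | Soft-min and a four-part lemma | Pick the worst function |
| Reach the factor $1-\epsilon$ | Discretization, Taylor expansion and Hessian bounds | One integral |
| Learn | $\ell nT$ copies of Follow-the-Perturbed-Leader | One gradient ascent, analyzed below |
| Round | Lossless rounding and the matroid union theorem | The same rounding, repeated $\ell$ times |

Our proof includes the sampling that value oracles require. It also drops the assumption, used for the original exponent $5/4$, that $\mathcal P$ has $\ell_1$-diameter at most $\sqrt n$.

### 1.3 Related Work

Truncating the objectives at a guessed value is due to Krause et al. (2008). Repeating $\mathcal A$ on the truncated sum is due to Torrico et al. (2017). Appendix A also uses the classical device of guessing an element of the optimum, as in Sviridenko (2004).

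The weighted gradient in Section 3 descends from the non-oblivious local search of Filmus and Ward (2014). Zhang et al. (2022) combined a continuous version with the online gradient ascent of Zinkevich (2003), and Pedramfar and Aggarwal (2024) made this a general reduction to linear optimization. The closest calculation is Theorem 1 of Lu et al. (2026). It uses the same exponential path and weights as ours, with $\ell=1$, for one non-monotone function. Our Lemma 3 is that calculation for a monotone function on $[0,\ell]$, and we prove it in full.

Following an active function is the standard way to ascend a minimum of concave functions. For minima of submodular functions, Lee, Ho-Nguyen and Lee (2022) obtain a fractional offline $1/2$-approximation without smoothing. Zhang et al. (2024) apply weighted gradients to convex-submodular minimax problems. Our contribution is to combine these ideas into a short proof of the robust online theorem. We know of no earlier simplification of that theorem's proof.

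## 2 The Offline Case

### 2.1 General Offline Algorithm and Analysis

Assume $\mathrm{OPT}>0$, since otherwise any output will do. By monotonicity, some basis $O$ is optimal. For a target $\gamma\ge0$, define the *deficit*
$$D(S)=k\gamma-\sum_{i\in[k]}\min\{f_i(S),\gamma\}.$$
Truncation preserves monotone submodularity, so $-D$ is monotone and submodular.

The subroutine ext-$\mathcal A$ starts from $W=\emptyset$ and repeats the following step $\ell$ times: run $\mathcal A$ on $S\mapsto D(W)-D(W\cup S)$, and add the output to $W$.

**Lemma 1.** *If $\gamma\le\mathrm{OPT}$, the final set satisfies*
$$\mathbb E\operatorname{val}(W)\ge\gamma-\beta^\ell D(\emptyset)\ge(1-k\beta^\ell)\gamma.$$

*Proof.* Since $D(W\cup O)=0$, the function given to $\mathcal A$ has optimum $D(W)$. Each step therefore multiplies the expected deficit by at most $\beta$. Finally, $\operatorname{val}(W)\ge\gamma-D(W)$ and $D(\emptyset)\le k\gamma$. ∎

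To find a target, sort the singleton values of each $f_i$ in increasing order and form their prefix sums. Round each positive sum up to a power of two, and let $U$ be the set of all results.

**Lemma 2.** *Some $u\in U$ satisfies $\mathrm{OPT}\le u<4\,\mathrm{OPT}$.*

*Proof.* Choose $i$ with $f_i(O)=\mathrm{OPT}$. Let $v_1,\dots,v_n$ be its sorted order, with prefix sums $\sigma_0=0,\sigma_1,\dots,\sigma_n$. Subadditivity gives $\sigma_n\ge\mathrm{OPT}$, so there is a least $j$ with $\sigma_j\ge\mathrm{OPT}$. As $\sigma_{j-1}<\mathrm{OPT}$, the set $O$ is not contained in $\{v_1,\dots,v_{j-1}\}$. Hence $f_i(\{v_j\})\le\mathrm{OPT}$ and $\sigma_j<2\,\mathrm{OPT}$. Now round $\sigma_j$ up. ∎

*Proof of Theorem 1 with $\ell=\lceil\log_{1/\beta}(2k/\epsilon)\rceil$.* Run ext-$\mathcal A$ for each target $\gamma=j\epsilon u/8$, with $u\in U$ and integer $0\le j\le8/\epsilon$. Return the best output. By Lemma 2, some target lies in $[(1-\epsilon/2)\mathrm{OPT},\mathrm{OPT}]$. By Lemma 1, its output has expected value at least $(1-\epsilon/2)^2\mathrm{OPT}\ge(1-\epsilon)\mathrm{OPT}$. ∎

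**Running time analysis.** The set $U$ consists of at most $nk$ powers of two in $[1,2nM]$. Thus $|U|=O(K)$, where $K=\min\{nk,\log_2M\}$. We make $O(\ell K/\epsilon)$ calls to $\mathcal A$, and $K/\epsilon=O(\min\{nk/\epsilon,\log_{1+\epsilon}M\})$.

## 3 The Online Case

### 3.1 Background

**Multilinear extension and rounding.** For $y\in[0,1]^V$, write $R\sim y$ if $R$ contains each $v$ independently with probability $y_v$. Let $F(y)=\mathbb E_{R\sim y}f(R)$. This function is affine in $y_v$, and raising $y_v$ to $1$ replaces $R$ by $R+v$. Hence
$$(1-y_v)\,\partial_vF(y)=\mathbb E_{R\sim y}f_R(v).\tag{1}$$

We use the same rounding theorem as the original proof.

**Fact 1** (Călinescu et al., 2011; Chekuri et al., 2010). *Given $x\in\mathcal P$, a randomized polynomial-time procedure, which does not look at any objective, returns $S\in\mathcal I$ such that $\mathbb Ef(S)\ge F(x)$ for every monotone submodular $f$.*

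**The feedback vector.** Put $c=1-e^{-\ell}$. For $x\in\mathcal P$ and $s\ge0$, let $R(x,s)$ contain each $v$ independently with probability $1-e^{-sx_v}$. For $f:2^V\to[0,1]$, define a random vector $g=g(f,x)\in[0,1]^V$ as follows. Draw $s\in[0,\ell]$ with density $e^{s-\ell}/c$, draw $R=R(x,s)$, and set $g_v=f_R(v)$.

**Lemma 3.** *For every monotone submodular $f:2^V\to[0,1]$, every $x\in\mathcal P$ and every $O\subseteq V$,*
$$\mathbb Ef(R(x,\ell))\ \ge\ c\,\big(f(O)-\mathbb E\langle g,\mathbf 1_O-x\rangle\big).$$

*Proof.* Let $\varphi(s)=\mathbb Ef(R(x,s))$. The probability $y_v=1-e^{-sx_v}$ has derivative $x_v(1-y_v)$ in $s$. So the chain rule and (1) give $\varphi'(s)=\mathbb E[\langle g,x\rangle\mid s]$.

Submodularity and monotonicity give $\langle g,\mathbf 1_O\rangle\ge f(R\cup O)-f(R)\ge f(O)-f(R)$. Therefore
$$\varphi(s)+\varphi'(s)\ \ge\ f(O)-\mathbb E[\langle g,\mathbf 1_O-x\rangle\mid s].$$
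Multiply by $e^{s-\ell}$ and integrate over $[0,\ell]$. The left side becomes $\varphi(\ell)-e^{-\ell}\varphi(0)\le\varphi(\ell)$, and the right side becomes the claimed bound. ∎

### 3.2 Online Algorithm and Analysis

**Algorithm 1.** Set $x^1=0$ and $\eta=\sqrt{r/(nT)}$. In round $t$, using fresh randomness at each step:

1. **Play** the union $S^t$ of $\ell$ independent roundings of $x^t$, and observe $f_1^t,\dots,f_k^t$.
2. **Select** an index $i_t$ for which $f_{i_t}^t$ has the least average over $kT$ independent samples of $R(x^t,\ell)$.
3. **Update** by drawing $g^t=g(f_{i_t}^t,x^t)$ and letting $x^{t+1}$ be the Euclidean projection of $x^t+\eta g^t$ onto $\mathcal P$.

Projection onto a matroid polytope takes polynomial time (Groenevelt, 1991), so each round takes time polynomial in $n,k,T$ and $\ell$. Observation 1 below gives an elementary substitute for the projection.

*Proof of Theorem 2.* Let $O\in\mathcal I$ attain $B$, and put $\mu_i^t=\mathbb E[f_i^t(R(x^t,\ell))\mid x^t]$.

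*Playing.* Fix $x^t$, and replace the $\ell$ rounded sets one at a time by independent sets drawn as $R\sim x^t$ (independent here in the probabilistic sense). For each fixed $W$, the function $A\mapsto f_i^t(A\cup W)$ is monotone and submodular. So by Fact 1, no replacement increases the expected value of the union. The final union contains each $v$ independently with probability $1-(1-x_v^t)^\ell\ge1-e^{-\ell x_v^t}$. By monotonicity,
$$\mathbb Ef_i^t(S^t)\ge\mathbb E\mu_i^t\qquad\text{for every }i.\tag{2}$$

*Selecting.* Given $x^t$, the $i$-th sample average has mean $\mu_i^t$ and variance at most $1/(4kT)$. Let $\xi$ be the largest of the $k$ absolute errors. Summing the variances gives $\mathbb E\xi^2\le1/(4T)$, so $\mathbb E\xi\le1/(2\sqrt T)$. The choice of $i_t$ gives $\mu_i^t\ge\mu_{i_t}^t-2\xi$ for every $i$.

Combine this with (2), and apply Lemma 3 conditionally on $(x^t,i_t)$. Since $f_{i_t}^t(O)\ge\min_if_i^t(O)$, we obtain
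$$\min_i\mathbb Ef_i^t(S^t)\ \ge\ \mathbb E\mu_{i_t}^t-\frac1{\sqrt T}\ \ge\ c\Big(\min_if_i^t(O)-\mathbb E\langle g^t,\mathbf 1_O-x^t\rangle\Big)-\frac1{\sqrt T}.\tag{3}$$

*Updating.* Projection does not increase the distance to $\mathbf 1_O\in\mathcal P$, and $\|g^t\|^2\le n$. Hence, for every outcome,
$$\|x^{t+1}-\mathbf 1_O\|^2\le\|x^t-\mathbf 1_O\|^2-2\eta\langle g^t,\mathbf 1_O-x^t\rangle+\eta^2n.\tag{4}$$
Summing over $t$ and using $\|x^1-\mathbf 1_O\|^2\le r$ gives
$$\sum_t\langle g^t,\mathbf 1_O-x^t\rangle\le\frac r{2\eta}+\frac{\eta nT}2=\sqrt{rnT}.$$

Now sum (3) over $t$. Since $c\ge1-1/e>1/2$, the total reward is at least
$$c\big(B-\sqrt{rnT}\big)-\sqrt T\ \ge\ c\big(B-3\sqrt{rnT}\big).$$
The reward is non-negative and $c\ge1-\epsilon$, so the last bound also holds with $1-\epsilon$ in place of $c$. ∎

**Observation 1.** *The projection can be replaced by $O(nT)$ runs of the matroid greedy algorithm, if the constant $3$ in Theorem 2 is replaced by $4$.*

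The proof is in Appendix A.

## 4 Extensions

The online proof also covers distributionally robust objectives. Let $\mathcal Q$ be a non-empty compact subset of the probability simplex on $[k]$, over which linear functions can be minimized efficiently. Put $f_q^t=\sum_iq_if_i^t$ for $q\in\mathcal Q$.

In Step 2, select the $q_t\in\mathcal Q$ whose function has the least sample average. The sampling error of every $f_q^t$ is at most $\xi$, so the proof is unchanged. Theorem 2 therefore holds with $\min_{q\in\mathcal Q}$ in place of $\min_i$, with the same $\ell$ and the same regret.

## References

- G. Călinescu, C. Chekuri, M. Pál and J. Vondrák (2011). Maximizing a monotone submodular function subject to a matroid constraint. *SIAM J. Comput.* 40.
- C. Chekuri, J. Vondrák and R. Zenklusen (2010). Dependent randomized rounding via exchange properties of combinatorial structures. *FOCS*.
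- Y. Filmus and J. Ward (2014). Monotone submodular maximization over a matroid via non-oblivious local search. *SIAM J. Comput.* 43.
- D. Garber and B. Kretzu (2022). New projection-free algorithms for online convex optimization with adaptive regret guarantees. *COLT*.
- H. Groenevelt (1991). Two algorithms for maximizing a separable concave function over a polymatroid feasible region. *European J. Oper. Res.* 54.
- A. Krause, H. B. McMahan, C. Guestrin and A. Gupta (2008). Robust submodular observation selection. *JMLR* 9.
- D. Lee, N. Ho-Nguyen and D. Lee (2022). Non-smooth, Hölder-smooth, and robust submodular maximization. arXiv:2210.06061.
- Y. Lu, H. Jadav, M. Pedramfar, R. Singh and V. Aggarwal (2026). Upper-linearizability of online non-monotone DR-submodular maximization over down-closed convex sets. arXiv:2602.20578.
- M. Pedramfar and V. Aggarwal (2024). From linear to linearizable optimization. *NeurIPS*.
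- M. Sviridenko (2004). A note on maximizing a submodular set function subject to a knapsack constraint. *Oper. Res. Lett.* 32.
- A. Torrico, M. Singh, S. Pokutta, N. Haghtalab, J. Naor and N. Anari (2017). Structured robust submodular maximization: offline and online algorithms. arXiv:1710.04740, extended version. A conference version appeared in *AISTATS* 2019.
- Q. Zhang, Z. Deng, Z. Chen, H. Hu and Y. Yang (2022). Stochastic continuous submodular maximization: boosting via non-oblivious function. arXiv:2201.00703.
- Q. Zhang, Z. Wan, Z. Deng, Z. Chen, X. Sun, J. Zhang and Y. Yang (2024). Boosting gradient ascent for continuous DR-submodular maximization. arXiv:2401.08330.
- M. Zinkevich (2003). Online convex programming and generalized infinitesimal gradient ascent. *ICML*.

## Appendix A. Remaining Proofs

*Proof of Theorem 1 with $\ell=\lceil\log_{1/\beta}(k/\epsilon)\rceil$.* When $k\beta^\ell=\epsilon$, Lemma 1 leaves no room for error in $\gamma$. We first gain $\epsilon/n$ in that lemma, and then search to this accuracy.

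*Gaining $\epsilon/n$.* A *trial* at $\gamma$ returns the better of two runs of ext-$\mathcal A$. The first run is unchanged. The second starts from $W=\{a\}$ for a uniformly random $a\in V$, and makes its first call to $\mathcal A$ on the contraction $\mathcal M/a$. Both outputs are unions of $\ell$ independent sets.

Let $\gamma\le\mathrm{OPT}$. If $a\in O$, then $O-a$ is independent in $\mathcal M/a$. For such $a$, the proof of Lemma 1 shows that the second run has expected value at least $\gamma-\beta^\ell D(\{a\})$. For $a\notin O$, use the first run's bound $\gamma-\beta^\ell D(\emptyset)$. Submodularity of $-D$ gives
$$\sum_{a\in O}\big(D(\emptyset)-D(\{a\})\big)\ge D(\emptyset)-D(O)=D(\emptyset).$$
Averaging over $a$, the trial has expected value at least
$$\gamma-\beta^\ell(1-1/n)D(\emptyset)\ \ge\ \kappa\gamma,\qquad\text{where }\kappa=1-\epsilon+\epsilon/n.\tag{5}$$

*Searching.* Let $m=\lceil\log_2(2n/\epsilon)\rceil$. Maintain the best set $S$ found so far, initially $\emptyset$, and perform $6m$ phases. In each phase, put $w=\operatorname{val}(S)/\kappa$ and run a trial at $w+h$ for every
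$$h\in\{u/8:u\in U\}\cup\{2^{-j}w:1\le j\le m\}.$$
Let $\Delta=\mathrm{OPT}-w$, let $\Delta'$ be its value after the phase, and put $\theta=2^{-m}\mathrm{OPT}$. We claim that, conditionally on the earlier phases,
$$\mathbb E[\Delta'-\theta]\le\tfrac78(\Delta-\theta).\tag{6}$$
If $\Delta\le\theta$, this follows from $\Delta'\le\Delta$. If $\Delta>\theta$, some $h$ lies in $[\Delta/8,\Delta]$:

- When $w\le\mathrm{OPT}/2$, take $h=u/8$ with $u$ from Lemma 2.
- When $w>\mathrm{OPT}/2$, we have $2^{-m}w<\Delta<w$. Take the largest $2^{-j}w$ that is at most $\Delta$.

Then $w+h\le\mathrm{OPT}$, so (5) gives $\mathbb E\Delta'\le\Delta-h\le\frac78\Delta$. This implies (6).

Since $(7/8)^6<1/2$, iterating (6) shows that the final gap satisfies $\mathbb E\Delta\le2\theta\le(\epsilon/n)\mathrm{OPT}$. Hence
$$\mathbb E\operatorname{val}(S)\ge\kappa(1-\epsilon/n)\mathrm{OPT}\ge(1-\epsilon)\mathrm{OPT}.$$

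There are at most $6m(|U|+m)$ trials. We have $m=O(\epsilon^{-1/2}\log n)$, $|U|=O(K)$ and $K\ge\log_2n$. The number of calls to $\mathcal A$ is therefore $O(\ell\,K\epsilon^{-1}\log n)$, as required. ∎

*Proof of Observation 1.* We use Frank–Wolfe steps as an approximate projection, in the spirit of Garber and Kretzu (2022). Put $p=x^t+\eta g^t$ and $\rho=\eta^2n/2=r/(2T)$, and start from $x=x^t$. The greedy algorithm finds a point $z\in\mathcal P$ maximizing $\langle p-x,z-x\rangle$. While this maximum exceeds $\rho$, replace $x$ by $x+(\rho/n)(z-x)\in\mathcal P$.

Since $\|z-x\|^2\le n$, each step decreases $\|p-x\|^2$ by at least $\rho^2/n$. Its initial value is at most $2\rho$, so there are at most $2n/\rho\le4nT$ steps. On termination, every $z\in\mathcal P$ satisfies
$$\|x-z\|^2=\|p-z\|^2-\|p-x\|^2+2\langle p-x,z-x\rangle\le\|p-z\|^2+\eta^2n.$$
Taking $x^{t+1}=x$ thus doubles the last term of (4). The linear regret becomes at most $\frac32\sqrt{rnT}$, and $\frac32+\frac1c<4$. ∎
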